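\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The exact range of self-improvement]{The exact range of self-improvement for abstract Poincar\'e type inequalities}
\author{Claude}
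\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider generalized Poincar\'e inequalities whose oscillations are given by commuting operators with $L^{p_0}-L^{q_0}$ off-diagonal decay. Bernicot and Martell showed that they self-improve to $L^{q,\infty}$ for $q<q_0$ if a dyadic expansion of the functional satisfies the condition $D_q$. We prove that self-improvement persists at $q=q_0$ and on an interval beyond it, and that $D_q$ for the functional itself is enough. For operators that depend only on the sidelength we determine the range exactly: it is open, and self-improvement at $q$ is equivalent to $L^{p_0}-L^q$ off-diagonal decay. For these operators we also show that the lower-scale hypothesis of Bernicot and Martell can be dropped if and only if $p_0=1$ or $q_0=\infty$. For divergence form elliptic operators we obtain the optimal range of exponents and a weak type estimate at the Sobolev exponent.
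\end{abstract}

\maketitle

\begin{quote}
\footnotesize\tableofcontents
\end{quote}

\section{Introduction}

A bound for the mean oscillation of a function on all cubes usually controls stronger norms as well. The John-Nirenberg theorem \cite{JN} is the basic example, and the passage from the Poincar\'e inequality to the Sobolev-Poincar\'e inequality is another. B. Franchi, C. P\'erez and R.L. Wheeden \cite{FPW} identified the common mechanism. If
$$
\frac1{|Q|}\int_Q|f-f_Q|\,dx\le a(Q)
$$
for every cube $Q$, and the functional $a$ satisfies a summability condition called $D_q$, then $f-f_Q$ obeys the same bound in the normalized space $L^{q,\infty}(Q)$. Refinements of this theorem can be found in \cite{PR,CP,LLO,CPZ}.

In problems governed by a differential operator it is natural to replace $f-f_Q$ by $B_Qf=f-A_Qf$, where $A_Q$ is built from a semigroup. The resulting $BMO$ spaces were studied in \cite{DY,HM}, and the resulting Poincar\'e inequalities, for kernels with pointwise decay, in \cite{JM,BJM}. F. Bernicot and J.M. Martell \cite{BM} treated operators that have only $L^{p_0}-L^{q_0}$ off-diagonal decay. They assume that the $B_Q$ commute and that the compositions $B_RA_Q$, $R\subset Q$, satisfy an estimate at the lower scale $R$. Their main result \cite[Theorem 3.1]{BM} says that an $L^{p_0}$ bound for the oscillations by $a$ implies
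\begin{equation}\label{eq:BM}
\|B_Qf\|_{L^{q,\infty},Q}\lesssim\tilde a(2Q),\qquad \tilde a(Q)=\sum_{k\ge1}\tilde\gamma_k\,a(2^kQ),
\end{equation}
provided that $p_0<q<q_0$ and $\tilde a\in D_q$. Here $(\tilde\gamma_k)$ is a suitable sequence with fast decay.

To our knowledge this has remained the best general result for non-local oscillations with $q_0<\infty$. The oscillations in \cite{BKM} are local and have $p_0=1$, $q_0=\infty$. The good-$\lambda$ theorems of \cite{Shen,AM1} and the sparse form bound of \cite{LLO} lead to exponents below $q_0$. The closest endpoint result is due to Bernicot and J. Zhao \cite{BZ}, who reach $L^{q_0,\infty}$ for constant $a$ under a variant of the lower-scale hypothesis.

In this paper we settle which exponents and which hypotheses are needed in \eqref{eq:BM}.
\begin{enumerate}
\item Self-improvement holds for all $q<q_0+\varepsilon$, with $\varepsilon>0$, and it suffices that $a\in D_q$ (Theorem \ref{thm:main}). This follows from a sharp maximal inequality that also contains \eqref{eq:BM} and its weighted versions.
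\item Suppose that $B_Q$ depends only on the sidelength of $Q$. Then self-improvement holds at $q$ if and only if the operators have $L^{p_0}-L^q$ off-diagonal decay, and these exponents form an open interval (Theorem \ref{thm:range}).
\item For such families the lower-scale hypothesis is superfluous when $p_0=1$, as was already known for $q_0=\infty$. In all the other cases its removal can destroy the self-improvement at every $q>p_0$ (Theorem \ref{thm:d}).
\end{enumerate}
We do not know whether the last two statements extend to operators that also depend on the position of the cube.

Several ingredients come from earlier work. The splitting of a function into two parts on each stopping cube follows \cite{Shen,AM1,BKM}, and the use of $B_R^2$ comes from \cite{BM}. To cross the exponent $q_0$ we average the good-$\lambda$ inequality over its large parameter. This is the mechanism of Gehring's lemma \cite{Geh}; see \cite{ABES} for non-local versions of that lemma. The converse in (2) is a stability argument in the spirit of \cite{Sne,IS}.

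Section \ref{sec:prelim} fixes the setting and Section \ref{sec:main} states the results. Section \ref{sec:appl} applies them to John-Nirenberg inequalities and to elliptic operators. The proofs are collected in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Cubes in $\R^n$ are half-open with sides parallel to the axes. We write $\ell(Q)$ for the sidelength of $Q$, $\lambda Q$ for its concentric dilate, and $\D(Q)$ for its dyadic subcubes, including $Q$. We set
$$
\av{h}{p,Q}=\Big(\frac1{|Q|}\int_Q|h|^p\,dx\Big)^{1/p},\qquad M_ph(x)=\sup_{Q\ni x}\av{h}{p,Q}.
$$
The Lorentz quasi-norm of $h$ on $Q$ for the measure $w\,dx/w(Q)$ is $\|h\|_{L^{q,r}(w),Q}$. We omit $w$ when $w\equiv1$.

\subsection{Oscillation operators}
Let $\F$ be a linear space with $L^{p_0}\subset\F\subset L^{p_0}_{\rm loc}$. Let $\B=(B_Q)_Q$ be a family of linear operators on $\F$, and put $A_Q=I-B_Q$. As in \cite{BM}, the operators are determined by their action on $L^{p_0}$: for $h\in\F$ we have $B_Q(h\chi_{2^jQ})\to B_Qh$ in $L^{p_0}_{\rm loc}$ as $j\to\infty$.

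\begin{definition}\label{def:O}
Let $1\le p_0<q_0\le\infty$. We write $\B\in O(p_0,q_0)$ if there is a non-increasing summable sequence $(\alpha_k)_{k\ge0}$, with $\alpha_0\ge1$, such that the following hold for all $h\in\F$.
\begin{enumerate}
\item[(a)] $B_QB_R=B_RB_Q$ for all cubes $Q,R$.
\item[(b)] The operators $B_Q$ are uniformly bounded on $L^{p_0}$.
\item[(c)] For every $Q$ we have $\av{A_Q(h\chi_{4Q})}{q_0,2Q}\le\alpha_2\av{h}{p_0,4Q}$, and
$$
\av{A_Q(h\chi_{\R^n\setminus2^{j+1}Q})}{q_0,2^jQ}\le\sum_{k\ge j+2}\alpha_k\av{h}{p_0,2^kQ},\qquad j\ge1.
$$
\item[(d)] For all cubes $R\subset Q$,
$$
\av{B_RA_Qh}{p_0,2R}\le\sum_{k\ge2}\alpha_k\av{h}{p_0,2^kQ}.
$$
\end{enumerate}
\end{definition}

This is \cite[Definition 2.1]{BM} with the two sequences there replaced by a common non-increasing majorant. We have also weakened the lower-scale hypothesis (d), whose left-hand side in \cite{BM} is an $L^{q_0}$ average. By Jensen's inequality $q_0$ may always be decreased. From (b) and (c) we obtain
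\begin{align}
\av{A_Qh}{q_0,2Q}&\le\sum_{k\ge2}\alpha_k\av{h}{p_0,2^kQ},\label{eq:c1}\\
\av{A_Qh}{p_0,2^jQ}&\le C\av{h}{p_0,2^{j+1}Q}+\sum_{k\ge j+2}\alpha_k\av{h}{p_0,2^kQ},\qquad j\ge1.\label{eq:c2}
\end{align}

We say that the coefficients have \emph{rapid decay} if $\sup_k2^{k\rho}\alpha_k<\infty$ for every $\rho$. We call $\B$ a \emph{scale family} if $B_Q$ depends only on $t=\ell(Q)$, and we then also write $B_t$ and $A_t$.

\subsection{Functionals and weights}
For $0<\theta\le1$, let $W_\theta$ be the class of weights such that
\begin{equation}\label{eq:W}
w(E)\le C_w\big(|E|/|R|\big)^\theta\,w(R)
\end{equation}
for every cube $R$ and every measurable $E\subset R$. These are $A_\infty$ weights, so they are doubling. The constant weight is in $W_1$, and $RH_{(1/\theta)'}\subset W_\theta$.

A functional is a map from cubes to $[0,\infty)$. For $1\le q<\infty$, a pair of functionals $(a,\bar a)$ belongs to $D_q(w)$ if
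$$
\sum_ia(Q_i)^q\,w(Q_i)\le K^q\,\bar a(Q)^q\,w(Q)
$$
whenever the $Q_i$ are pairwise disjoint subcubes of $Q$. We write $a\in D_q(w)$ if $(a,a)\in D_q(w)$, and denote the best $K$ by $\|a\|_{D_q(w)}$. Testing with one cube shows that, for $w\in W_\theta$ and $(a,\bar a)\in D_q(w)$,
\begin{equation}\label{eq:D0}
a(P)\lesssim\bar a(P')\qquad\text{if } P\subset P' \text{ and } \ell(P')\le4\ell(P).
\end{equation}
Our generalized Poincar\'e inequality is the one of \cite{BM}:
\begin{equation}\label{eq:H}
\av{B_Qf}{p_0,2^kQ}\le a(2^kQ)\qquad\text{for every cube $Q$ and every }k\ge0.
\end{equation}

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $1\le p_0<q_0<\infty$ and $\B\in O(p_0,q_0)$. There is $\varepsilon>0$, depending only on $n$, $p_0$, $q_0$, $\sum_k\alpha_k$ and the bound in \textup{(b)}, with the following property. If $1\le q<q_0+\varepsilon$, $a\in D_q$, and $f\in\F$ satisfies \eqref{eq:H}, then for every cube $Q$,
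\begin{equation}\label{eq:main}
\|B_Qf\|_{L^{q,\infty},Q}\lesssim\sum_{k\ge0}\alpha_k\,a(2^{k+3}Q).
\end{equation}
The implicit constant depends only on the same quantities, $q$ and $\|a\|_{D_q}$.
\end{theorem}

The theorem is a consequence of an inequality in which no functional appears. For $x\in Q$ define
$$
\M^\#_Qf(x)=\sup\big\{\av{B_Rf}{p_0,2^kR}:\ x\in R\in\D(Q),\ k\ge1,\ 2^k\ell(R)\le\ell(Q)\big\}.
$$
All the cubes $2^kR$ here lie in $2Q$. The contribution of larger cubes is measured by
$$
\tau_Q(h)=\sum_{k\ge1}\alpha_{k-1}\av{h}{p_0,2^kQ},\qquad \T_Qf=\sup_{R\in\D(Q)}\tau_Q(B_Rf).
$$

\begin{theorem}\label{thm:sharp}
Let $1\le p_0<q_0<\infty$, $\B\in O(p_0,q_0)$ and $w\in W_\theta$. There is $\varepsilon>0$, depending only on $\theta$, $C_w$ and the quantities in Theorem \ref{thm:main}, such that for $0<q<\theta q_0+\varepsilon$, $0<r\le\infty$, $f\in\F$ and every cube $Q$,
$$
\|B_Qf\|_{L^{q,r}(w),Q}\lesssim\|\M^\#_Qf\|_{L^{q,r}(w),Q}+\T_Qf.
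$$
\end{theorem}

\begin{corollary}\label{cor:w}
In the setting of Theorem \ref{thm:sharp}, let $1\le q<\theta q_0+\varepsilon$ and assume \eqref{eq:H}.
\begin{enumerate}
\item[(i)] If $a\in D_q(w)$, then \eqref{eq:main} holds with $L^{q,\infty}(w)$ in place of $L^{q,\infty}$.
\item[(ii)] Let $\tilde a$ be as in \eqref{eq:BM}, with $\tilde\gamma_1>0$ and $\tilde\gamma_k\gtrsim\alpha_{k-2}$ for $k\ge2$. If $(\tilde a,\bar a)\in D_q(w)$, then $\|B_Qf\|_{L^{q,\infty}(w),Q}\lesssim\bar a(2Q)$.
\end{enumerate}
\end{corollary}

Part (ii) contains Theorems 3.1, 3.6 and 3.11 of \cite{BM}, and extends each of them to a larger range of $q$.

\begin{remark}
The proof of Theorem \ref{thm:sharp} uses $f$ only through the functions $B_Rf$. It therefore applies to any distribution $f$ with $B_Rf\in\F$ and $B_RB_Qf=B_QB_Rf$.
\end{remark}

\subsection{The exact range}

\begin{definition}\label{def:S}
We say that $\B$ \emph{self-improves at $q$} if for all $\rho,K\ge1$ there is $C$ such that
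$$
\|B_Qf\|_{L^{q,\infty},Q}\le C\sum_{k\ge0}2^{-k\rho}a(2^kQ)
$$
for every cube $Q$, whenever $f\in\F$ and $a$ satisfy \eqref{eq:H} and $\|a\|_{D_q}\le K$.
\end{definition}

\begin{theorem}\label{thm:range}
Let $1\le p_0<q_0<\infty$, and let $\B\in O(p_0,q_0)$ be a scale family with rapid decay. Let $q_+$ be the supremum of the exponents $s$ for which there is $C$ with
\begin{equation}\label{eq:hyper}
\|A_th\|_{L^s}\le C\,t^{\frac ns-\frac n{p_0}}\|h\|_{L^{p_0}},\qquad t>0,\ h\in L^{p_0}.
\end{equation}
Then $q_+>q_0$, and for $p_0<q<\infty$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\B$ self-improves at $q$;
\item[(ii)] $\B\in O(p_0,q)$ with rapid decay;
\item[(iii)] $q<q_+$.
\end{enumerate}
\end{theorem}

In particular, self-improvement always fails at $q=q_+$ when $q_+$ is finite.

\subsection{About the lower-scale assumption}
One would like commutativity and off-diagonal decay alone to imply self-improvement. The next result says exactly when they do.

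\begin{theorem}\label{thm:d}
Let $1\le p_0<q_0\le\infty$. Consider scale families that satisfy \textup{(a)}, \textup{(b)} and \textup{(c)} with rapid decay.
\begin{enumerate}
\item[(i)] If $p_0=1$ or $q_0=\infty$, every such family self-improves at every finite $q\in(p_0,q_0]$.
\item[(ii)] If $1<p_0<q_0<\infty$, there is such a family that self-improves at no $q>p_0$. More precisely, there are a cube $Q_0$ and bounded functions $f_\nu$ satisfying \eqref{eq:H} with one constant functional, such that $\|B_{Q_0}f_\nu\|_{L^{q,\infty},Q_0}\to\infty$ for every $q>p_0$.
\end{enumerate}
\end{theorem}

The case $q_0=\infty$ goes back to \cite[Remark 2.2]{BM}. Remark \ref{rem:examples} shows that the restriction $q\le q_0$ in (i) is optimal for uniform estimates, and that (a) cannot be dropped from Theorem \ref{thm:main}.

\section{Applications}\label{sec:appl}

\subsection{Abstract John-Nirenberg inequalities}
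Put $\|f\|_{BMO^p_\B}=\sup_Q\av{B_Qf}{p,Q}$.

\begin{corollary}
Let $\B\in O(p_0,q_0)$ be a scale family with $q_0<\infty$. Then $\|f\|_{BMO^q_\B}\approx\|f\|_{BMO^{p_0}_\B}$ for $p_0\le q<q_0+\varepsilon$.
\end{corollary}

\begin{proof}
Subdividing $2^kQ$ into cubes of sidelength $\ell(Q)$ gives \eqref{eq:H} with $a\equiv\|f\|_{BMO^{p_0}_\B}$. Apply Theorem \ref{thm:main} with an exponent slightly larger than $q$, and then Kolmogorov's inequality. The other direction is Jensen's inequality.
\end{proof}

The corresponding equivalences in \cite{BZ} and \cite[Corollary 4.1]{BM} require $q<q_0$.

\subsection{Second order divergence form elliptic operators}
Let $L=-\operatorname{div}(A\nabla)$, where $A$ is a bounded complex elliptic matrix. A family $(T_t)_{t>0}$ satisfies $L^p-L^q$ off-diagonal estimates if
$$
\|T_th\|_{L^q(E)}\le C\,t^{\frac n{2q}-\frac n{2p}}\,e^{-c\dist(E,F)^2/t}\,\|h\|_{L^p}
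$$
for all closed sets $E,F$ and all $h$ supported in $F$. Let $(p_-,p_+)$ be the interior of the interval of those $p$ for which $e^{-tL}$ is uniformly bounded on $L^p$. It contains $2$, and $p_+$ can be finite when $n\ge3$, see \cite{HMM}. We set
$$
B_Q=(I-e^{-\ell(Q)^2L})^N,\qquad N>n/(2p_+),
$$
acting on the functions whose $L^{p_0}$ averages grow at most polynomially. We use two known facts.
\begin{enumerate}
\item[(E1)] For $p_-<p\le q<p_+$ and $k\ge0$, the family $(tL)^ke^{-tL}$ satisfies $L^p-L^q$ off-diagonal estimates. Such estimates are stable under composition, and they imply uniform boundedness on $L^q$. See \cite{Aus,AM2}.
\item[(E2)] Let $p_-<p_0<p_+$, $q_0>p_0$ and $N\ge n/(2q_0)$. If $(tL)^ke^{-tL}$ satisfies $L^{p_0}-L^{q_0}$ off-diagonal estimates for $0\le k\le N$, then $\B\in O(p_0,q_0)$ with $\alpha_k=Ce^{-c4^k}$. Moreover (d) holds with $e^{-\ell(Q)^2L}$ in place of $A_Q$. See \cite[Proposition 4.5]{BM} and its proof.
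\end{enumerate}

\begin{corollary}\label{cor:ell}
Let $p_-<p_0<p_+$ and $p_0<q<\infty$. Then $\B$ self-improves at $q$ if and only if $q<p_+$. Furthermore, $e^{-tL}$ does not satisfy $L^2-L^{p_+}$ off-diagonal estimates if $p_+<\infty$, nor $L^{p_-}-L^2$ off-diagonal estimates if $p_->1$.
\end{corollary}

Thus the range $q<p_+$ in \cite[Corollary 4.8]{BM} is the right one. The second assertion shows that the interval of exponents with off-diagonal estimates is open in $[1,\infty]$, which was asked in \cite{AM2}. We do not know whether this consequence has been recorded elsewhere.

For the expanded Poincar\'e inequalities of \cite{BM}, the estimates there cover $q<s^*=sn/(n-s)$. We can reach $s^*$ itself.

\begin{corollary}\label{cor:sob}
Let $p_-<p_0\le s<n$ and $s^*<p_+$. Let $(\eta_j)_{j\ge0}$ be positive, non-increasing and summable, let $h\in L^s_{\rm loc}$, and suppose that for every cube $Q$,
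$$
\av{B_Qf}{p_0,Q}\le a(Q):=\sum_{j\ge0}\eta_j\,\ell(2^jQ)\,\av{h}{s,2^jQ}<\infty.
$$
Then $\|B_Qf\|_{L^{s^*,\infty},Q}\lesssim\sum_{k\ge0}e^{-c4^k}a(2^kQ)$ for some $c>0$.
\end{corollary}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{A good-$\lambda$ inequality past the endpoint}

\begin{lemma}\label{lem:key}
Let $1\le p<s<\infty$, $w\in W_\theta$ and $C_0\ge1$. Let $g\in L^p$ be supported in $2Q$, let $G:Q\to[0,\infty]$ be measurable, and put $m(R)=\sup_{P\supset R}\av{g}{p,P}$, where $P$ runs over cubes. Suppose that for each $R\in\D(Q)\setminus\{Q\}$ there are $H_R,G_R\ge0$ with $|g|\le H_R+G_R$ a.e. on $2R$ and
$$
\av{H_R}{s,2R}\le C_0\big(m(R)+\inf_RG\big),\qquad \av{G_R}{p,2R}\le\inf_RG.
$$
Then there is $\sigma>\theta s$, depending only on $n,p,s,\theta,C_w,C_0$, such that for $0<q<\sigma$ and $0<r\le\infty$,
$$
\|g\|_{L^{q,r}(w),Q}\lesssim\|G\|_{L^{q,r}(w),Q}+\av{g}{p,2Q}.
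$$
\end{lemma}

\begin{proof}
We may assume that $b:=\av{g}{p,2Q}>0$. Put $\lambda_0=2^{n/p}b$, so that $m(Q)\le\lambda_0$. For $x\in Q$ let $F(x)=\sup\{m(R):x\in R\in\D(Q)\}$. Then $|g|\le F$ a.e. on $Q$. Write
$$
\mu(\lambda)=w(\{x\in Q:F>\lambda\}),\qquad \nu(\lambda)=w(\{x\in Q:G+b>\lambda\}).
$$

\emph{Step 1: stopping cubes.} Fix $\lambda\ge\lambda_0$. The set $\{F>\lambda\}$ is the disjoint union of the maximal cubes $R\in\D(Q)$ with $m(R)>\lambda$. Each such $R$ has a parent $\widehat R\in\D(Q)$ with $m(\widehat R)\le\lambda$. If a cube $P$ meets $R$ and $\ell(P)\ge\ell(R)/2$, then $\widehat R\subset9P$, so that $\av{g}{p,P}\le9^{n/p}\lambda$. In particular $m(R)\le9^{n/p}\lambda$. Every smaller cube that meets $R$ lies in $2R$.

Fix $j_0\ge1$ with $2^{j_0}\ge9^{n/p}$. For $j\ge j_0$ it follows that $\{x\in R:F>2^j\lambda\}\subset X_j\cup Y$, where
\begin{align*}
X_j&=\{x\in R:M_p(H_R\chi_{2R})>2^{j-1}\lambda\},\\
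Y&=\{x\in R:M_p(G_R\chi_{2R})>\lambda\}.
\end{align*}

\emph{Step 2: averaging in $j$.} Let $\eta\in(0,1]$, and call $R$ good if $\inf_RG\le\eta\lambda$. The other stopping cubes have total $w$-measure at most $\nu(\eta\lambda)$. If $R$ is good, then $\av{H_R}{s,2R}\lesssim\lambda$ and $\av{G_R}{p,2R}\le\eta\lambda$. Since $M_p$ is of strong type $(s,s)$ and of weak type $(p,p)$,
\begin{equation}\label{eq:sumj}
\sum_{j\ge j_0}2^{js}|X_j|\le C_1|R|,\qquad |Y|\le C_1\eta^p|R|,
\end{equation}
with $C_1$ independent of $\eta$. The point is that the first bound controls the whole sum, and not just each term.

Let $J\ge1$ be an integer and $\Lambda=j_0+J$. By \eqref{eq:W}, \eqref{eq:sumj} and the concavity of $t\mapsto t^\theta$,
$$
\frac1J\sum_{j=j_0}^{\Lambda-1}2^{j\theta s}\,w(X_j\cup Y)\le C_w\Big[\Big(\frac{C_1}J\Big)^\theta+2^{\Lambda s}(C_1\eta^p)^\theta\Big]w(R).
$$
Choose $J$ large, and then $\eta$ small, so that the right-hand side is at most $w(R)/4$. Summing over the stopping cubes gives
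$$
\frac1J\sum_{j=j_0}^{\Lambda-1}2^{j\theta s}\mu(2^j\lambda)\le\frac14\mu(\lambda)+2^{\Lambda s}\nu(\eta\lambda).
$$
Hence one of the terms on the left, with index $j=j(\lambda)$, obeys the same bound. Set $\sigma=\theta s+1/\Lambda$. Since $2^{j\sigma}\le2\cdot2^{j\theta s}$ for $j<\Lambda$, we get
\begin{equation}\label{eq:iter}
(2^{j(\lambda)}\lambda)^\sigma\mu(2^{j(\lambda)}\lambda)\le\tfrac12\lambda^\sigma\mu(\lambda)+C\,V(\lambda),\qquad V(\lambda):=\sup_{0<t\le\lambda}t^\sigma\nu(t).
\end{equation}

\emph{Step 3: iteration.} As $\nu(t)=w(Q)$ for $t<b$, we have $\lambda^\sigma\mu(\lambda)\lesssim V(\lambda)$ for $\lambda\le\lambda_0$. Define $\lambda_{i+1}=2^{j(\lambda_i)}\lambda_i$, so that $2\le\lambda_{i+1}/\lambda_i\le2^\Lambda$. Since $V$ is non-decreasing, \eqref{eq:iter} and induction give $\lambda_i^\sigma\mu(\lambda_i)\lesssim V(\lambda_i)$ uniformly in $i$. Since $\mu$ is non-increasing, it follows that $\lambda^\sigma\mu(\lambda)\lesssim V(\lambda)$ for all $\lambda>0$. Consequently, for $k\in\mathbb Z$,
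$$
2^k\mu(2^k)^{1/q}\lesssim\sup_{l\le k}\,2^{-(k-l)(\sigma/q-1)}\,2^l\nu(2^l)^{1/q}.
$$
For $q<\sigma$ we conclude by taking $\ell^r$ quasi-norms in $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

\begin{lemma}\label{lem:geo}
Assume \textup{(b)} and \textup{(c)}. Let $R\in\D(Q)$ with $\ell(R)=2^{-i}\ell(Q)$, $i\ge1$. Then $2^kR\subset2Q$ for $k\le i$, and for $h\in\F$,
$$
\av{A_Rh}{q_0,2R}+\av{A_R^2h}{q_0,2R}\lesssim\max_{1\le k\le i}\av{h}{p_0,2^kR}+\tau_Q(h).
$$
\end{lemma}

\begin{proof}
The centers of $R$ and $Q$ are within $\ell(Q)/2$ of each other in every coordinate. Hence $2^kR\subset2Q$ for $k\le i$, and $2^kR\subset2^{k-i+1}Q$ for $k>i$. In the latter inclusion the ratio of the measures is $2^n$.

By \eqref{eq:c1} and \eqref{eq:c2}, the left-hand side of the claim is bounded by a multiple of $\sum_{k\ge2}\alpha_{k-1}\av{h}{p_0,2^kR}$. The terms with $k\le i$ give the maximum. In the others put $l=k-i+1$ and use $\alpha_{k-1}\le\alpha_{l-1}$. Their sum is at most $2^{n/p_0}\tau_Q(h)$.
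\end{proof}

Fix $Q$ and let $g=(B_Qf)\chi_{2Q}$. Let $R\in\D(Q)\setminus\{Q\}$. We have $I-B_R^2=2A_R-A_R^2$, and (a) gives $B_R^2B_Qf=B_R^2f-B_RA_QB_Rf$. Therefore
$$
B_Qf=(2A_R-A_R^2)B_Qf+\big(B_Rf-A_RB_Rf-B_RA_QB_Rf\big).
$$
Let $H_R$ and $G_R$ be the absolute values of these two summands. Lemma \ref{lem:geo} with $h=B_Qf$ yields
$$
\av{H_R}{q_0,2R}\lesssim m(R)+\T_Qf.
$$
Lemma \ref{lem:geo} and (d), both with $h=B_Rf$, yield
$$
\av{G_R}{p_0,2R}\lesssim\inf_R\M^\#_Qf+\T_Qf.
$$
Also $\av{g}{p_0,2Q}\le\T_Qf$. The theorem now follows from Lemma \ref{lem:key} with $p=p_0$, $s=q_0$ and $G=C(\M^\#_Qf+\T_Qf)$. Note that (d) was used only for $R\in\D(Q)\setminus\{Q\}$.\qed

\subsection{Proof of Corollary \ref{cor:w} and Theorem \ref{thm:main}}
For a functional $b$ and $x\in Q$, let
$$
b^*_Q(x)=\sup\{b(2^kR):\ x\in R\in\D(Q),\ k\ge0,\ 2^k\ell(R)\le\ell(Q)\}.
$$
We claim that if $(b,\bar b)\in D_q(w)$, then
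\begin{equation}\label{eq:vitali}
\|b^*_Q\|_{L^{q,\infty}(w),Q}\lesssim\bar b(2Q).
\end{equation}
Indeed, by Vitali's covering lemma, $\{b^*_Q>\lambda\}$ is covered by cubes $5P_i$, where the $P_i\subset2Q$ are pairwise disjoint and $b(P_i)>\lambda$. Since $w$ is doubling,
$$
\lambda^qw(\{b^*_Q>\lambda\})\lesssim\sum_ib(P_i)^qw(P_i)\lesssim\bar b(2Q)^qw(Q).
$$
Next, let $R\in\D(Q)$ with $\ell(R)=2^{-i}\ell(Q)$, $i\ge0$. For $k\ge1$ we have $2^kQ\subset2^{k+i+1}R\subset2^{k+2}Q$. Thus \eqref{eq:H} gives
\begin{equation}\label{eq:tail}
\av{B_Rf}{p_0,2^kQ}\le2^{n/p_0}a(2^{k+i+1}R).
\end{equation}

In case (i) we have $\M^\#_Qf\le a^*_Q$. By \eqref{eq:vitali} and \eqref{eq:D0}, its quasi-norm is $\lesssim a(2Q)\lesssim a(8Q)$. By \eqref{eq:tail} and \eqref{eq:D0}, $\T_Qf\lesssim\sum_{k\ge1}\alpha_{k-1}a(2^{k+2}Q)$.

In case (ii) we have $a(2P)\lesssim\tilde a(P)$ for every cube $P$. Hence $\M^\#_Qf\lesssim\tilde a^*_Q$, whose quasi-norm is $\lesssim\bar a(2Q)$. Moreover \eqref{eq:tail} and \eqref{eq:D0} give $\tau_Q(B_Rf)\lesssim\tilde a(2^iR)\lesssim\bar a(2Q)$.

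In both cases Theorem \ref{thm:sharp} with $r=\infty$ finishes the proof. Theorem \ref{thm:main} is case (i) with $w\equiv1$.\qed

\subsection{Proof of Theorem \ref{thm:range}}
The main step is to show that self-improvement at $q$ forces smoothing into a space better than $L^q$.

\begin{proposition}\label{prop:open}
Let $\B$ be a scale family satisfying \textup{(b)} and \textup{(c)} that self-improves at some $q\in(p_0,\infty)$. Let $(V_t)_{t>0}$ be linear operators, uniformly bounded on $L^{p_0}$, such that \textup{(d)} holds for $h\in L^{p_0}$ with $V_{\ell(Q)}$ in place of $A_Q$. Then there is $s>q$ such that
$$
\|V_th\|_{L^s}\lesssim t^{\frac ns-\frac n{p_0}}\|h\|_{L^{p_0}},\qquad t>0,\ h\in L^{p_0}.
$$
\end{proposition}

\begin{proof}
The hypotheses and their constants are invariant under dilations, so we may take $t=1$. Define the sublinear operator
$$
M^\#v(x)=\sup_{P\ni x}\ \sup_{0<t\le\ell(P)}\av{B_tv}{p_0,P}.
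$$
Apply \eqref{eq:c2} to the cube of sidelength $t$ concentric with $P$, with the least $j\ge1$ such that $2^jt\ge\ell(P)$. This gives $M^\#v\lesssim M_{p_0}v$.

\emph{Step 1: a global inequality.} We claim that
\begin{equation}\label{eq:global}
\|v\|_{L^{q,\infty}}\lesssim\|M^\#v\|_{L^q},\qquad v\in L^{p_0}.
\end{equation}
Assume that the right-hand side is finite and let $a(P)=\av{M^\#v}{q,P}$. Then $\|a\|_{D_q}\le1$, and \eqref{eq:H} holds for $v$. Self-improvement gives the unnormalized bound $\|B_Qv\|_{L^{q,\infty}(Q)}\lesssim\|M^\#v\|_{L^q}$. By \eqref{eq:c1},
$$
\|A_Qv\|_{L^{q_0}(Q)}\lesssim|Q|^{1/q_0-1/p_0}\|v\|_{L^{p_0}}.
$$
So $B_Qv\to v$ locally in measure as $Q$ increases to $\R^n$, and \eqref{eq:global} follows from Fatou's lemma.

\emph{Step 2: a first bound.} Let $\|h\|_{L^{p_0}}=1$ and $u=V_1h$. Then $\|u\|_{L^{p_0}}\lesssim1$, and we claim that $M^\#u\lesssim1$. For cubes with $\ell(P)\ge1$ this follows from (b). If $t\le\ell(P)<1$, cover $P$ by at most $(2\ell(P)/t)^n$ cubes $R$ of sidelength $t$. Each $R$ lies in a unit cube, so (d) gives $\av{B_tu}{p_0,R}\lesssim1$. The claim follows.

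Since also $M^\#u\lesssim M_{p_0}u\in L^{p_0,\infty}$, we have $\|M^\#u\|_{L^q}\lesssim1$. By \eqref{eq:global},
$$
\Psi(\lambda):=\sup_{\lambda'\ge\lambda}(\lambda')^q\,|\{|u|>\lambda'\}|\lesssim1.
$$

\emph{Step 3: $\Psi$ decays like a power.} Fix $\lambda\ge1$ and an integer $J\ge1$. The constants below are independent of both. Put
$$
\lambda_j=2^j\lambda,\qquad u_j=u\chi_{\{|u|>\lambda_j\}},\qquad v=\frac1J\sum_{j=1}^Ju_j,\qquad U=\sum_{j=1}^JM^\#u_j.
$$
We have $v=u$ where $|u|>\lambda_J$. Thus \eqref{eq:global} gives
\begin{equation}\label{eq:PsiU}
\Psi(2^J\lambda)\le\|v\|_{L^{q,\infty}}^q\lesssim J^{-q}\|U\|_{L^q}^q.
\end{equation}
We estimate $M^\#u_j$ in two ways. First,
$$
M^\#u_j\le M^\#u+CM_{p_0}(u-u_j)\le C_2\lambda_j.
$$
Second, for a fixed $r\in(p_0,q)$,
$$
\|M^\#u_j\|_{L^r}^r\lesssim\|u_j\|_{L^r}^r\lesssim\Psi(\lambda)\,\lambda_j^{r-q}.
$$
Let $0\le k<J$. The terms of $U$ with $j\le k$ add up to at most $2C_2\lambda_k$. Hence
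$$
|\{U>3C_2\lambda_k\}|\lesssim\lambda_k^{-r}\Big\|\sum_{k<j\le J}M^\#u_j\Big\|_{L^r}^r\lesssim\Psi(\lambda)\,\lambda_k^{-q}.
$$
So each of the $J$ sets $\{3C_2\lambda_k<U\le3C_2\lambda_{k+1}\}$ contributes $O(\Psi(\lambda))$ to $\int U^q$. The set $\{U\le3C_2\lambda\}$ contributes at most $C\lambda^{q-r}\|U\|_{L^r}^r\lesssim\Psi(\lambda)$. These sets cover $\R^n$, since $U\le2C_2\lambda_J$. Therefore $\|U\|_{L^q}^q\lesssim J\Psi(\lambda)$, and \eqref{eq:PsiU} becomes
$$
\Psi(2^J\lambda)\le CJ^{1-q}\Psi(\lambda).
$$
As $q>1$, we can fix $J$ with $CJ^{1-q}\le1/2$. Iterating, we get $|\{|u|>\lambda\}|\lesssim\lambda^{-q-1/J}$ for $\lambda\ge1$. Together with $\|u\|_{L^{p_0}}\lesssim1$, this gives $\|u\|_{L^s}\lesssim1$ for $s=q+1/(2J)$.
\end{proof}

We now prove the theorem. Theorem \ref{thm:main} shows that (ii) implies (i). Proposition \ref{prop:open} with $V_t=A_t$ shows that (i) implies (iii). Since (ii) holds for $q=q_0$, we also get $q_+>q_0$.

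Assume (iii). Only (c) has to be checked, and we may suppose that $q>q_0$. Choose $s>q$ for which \eqref{eq:hyper} holds. This gives the first estimate in (c) at once. Let $h$ be supported in $2^kQ\setminus2^{k-1}Q$, with $k\ge j+2$. By \eqref{eq:hyper} and by (c), respectively,
$$
\av{A_Qh}{s,2^jQ}\lesssim2^{kn/p_0}\av{h}{p_0,2^kQ},\qquad \av{A_Qh}{q_0,2^jQ}\lesssim\alpha_k\av{h}{p_0,2^kQ}.
$$
By H\"older's inequality, $\av{A_Qh}{q,2^jQ}\lesssim2^{kn/p_0}\alpha_k^\vartheta\av{h}{p_0,2^kQ}$ for some $\vartheta=\vartheta(q_0,q,s)>0$. These coefficients have rapid decay. Summing over the annuli gives (ii).\qed

\subsection{Proof of Theorem \ref{thm:d}, part (i)}
Suppose first that $q_0=\infty$. For $R\in\D(Q)\setminus\{Q\}$, Lemma \ref{lem:geo}, \eqref{eq:c1} and \eqref{eq:c2} give
$$
\av{B_RA_Qh}{p_0,2R}\lesssim\|A_Qh\|_{L^\infty(2Q)}+\tau_Q(A_Qh)\lesssim\sum_{k\ge2}\alpha_{k-2}\av{h}{p_0,2^kQ}.
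$$
This is the part of (d) used in the proof of Theorem \ref{thm:main}, which therefore applies with any finite exponent in place of $q_0$.

Now let $p_0=1$ and $q_0<\infty$. The substitute for (d) will be that a high power of $A_Q$ maps all normalized functions below a single function of $L^{q_0}$. Put $\delta=q_0-1$ and fix an integer $\kappa>2+1/\delta$. We identify kernels with their integral operators.

\begin{lemma}\label{lem:order}
Let $P_0,\dots,P_\kappa$ be unit cubes. For $1\le i\le\kappa$, let $K_i\ge0$ be a kernel on $P_{i-1}\times P_i$ with $\|K_i(\cdot,y)\|_{L^{q_0}(P_{i-1})}\le1$ for a.e. $y$. Then there is $\Phi$ with $\|\Phi\|_{L^{q_0}(P_0)}\le C(q_0,\kappa)$ such that
$$
K_1\cdots K_\kappa h\le\Phi\,\|h\|_{L^1(P_\kappa)}\qquad\text{for all }h\ge0.
$$
\end{lemma}

\begin{proof}
Split $K_i=\sum_{j\ge0}K_{i,j}$, where $K_{i,0}=K_i\chi_{\{K_i\le1\}}$ and $K_{i,j}=K_i\chi_{\{2^{j-1}<K_i\le2^j\}}$ for $j\ge1$. Then
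$$
\|K_{i,j}\|_{L^1\to L^\infty}\le2^j,\qquad\|K_{i,j}\|_{L^1\to L^1}\le2^{-(j-1)\delta}.
$$
Given $\mathbf j=(j_2,\dots,j_\kappa)$, let $|\mathbf j|$ be the sum of its entries and let $j_l$ be a smallest entry. Thus $j_l\le|\mathbf j|/(\kappa-1)$. Use the first bound for the $l$-th factor and the second bound for the factors to its right. We obtain $K_{2,j_2}\cdots K_{\kappa,j_\kappa}h\le\Phi_{\mathbf j}\|h\|_{L^1}$, where
$$
\Phi_{\mathbf j}=2^{j_l}\prod_{i>l}2^{-(j_i-1)\delta}\cdot K_{2,j_2}\cdots K_{l-1,j_{l-1}}1.
$$
Using the second bound for the remaining factors,
$$
\|\Phi_{\mathbf j}\|_{L^1(P_1)}\lesssim2^{(1+\delta)j_l-\delta|\mathbf j|}\le2^{-\left(\delta-\frac{1+\delta}{\kappa-1}\right)|\mathbf j|}.
$$
This is summable in $\mathbf j$, by the choice of $\kappa$. Since $K_1$ maps $L^1$ to $L^{q_0}$ with norm at most $1$, the function $\Phi=K_1\sum_{\mathbf j}\Phi_{\mathbf j}$ works.
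\end{proof}

By dilation we may assume that $\ell(Q)=1$. Write $A=A_Q$, fix $\rho\ge1$, and put
$$
\|h\|_\rho=\sum_{k\ge1}2^{-k\rho}\av{h}{1,2^kQ}.
$$
By rapid decay and \eqref{eq:c2}, we have $\tau_Q(h)\lesssim\|h\|_\rho$ and $\|Ah\|_\rho\lesssim\|h\|_\rho$. We claim that there is $\Phi$, supported in $2Q$, with
\begin{equation}\label{eq:order}
\|\Phi\|_{L^{q_0}}\lesssim1,\qquad |A^\kappa h|\le\Phi\,\|h\|_\rho\quad\text{a.e. on }2Q,\quad h\in\F.
\end{equation}

Tile $\R^n$ by translates of $Q$, and let $\omega(P,P')=(1+\dist(P,P'))^{-\rho-2n-1}$ for tiles $P,P'$. Since $A=A_P$ for every tile $P$, \eqref{eq:c1} shows that $\chi_PA\chi_{P'}$ maps $L^1$ to $L^{q_0}$ with norm $\lesssim\omega(P,P')$. As $L^{q_0}$ is reflexive, the Dunford-Pettis representation theorem (see \cite[Chapter III]{DU}) gives a kernel $K$ for $A$ with
$$
\|K(\cdot,y)\|_{L^{q_0}(P)}\lesssim\omega(P,P')\qquad\text{for a.e. }y\in P'.
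$$
We have $|A^\kappa h|\le|K|^\kappa|h|$, where the power is that of the positive operator with kernel $|K|$. Expand the right-hand side over chains of tiles $P_0,\dots,P_\kappa$ with $P_0$ meeting $2Q$, and apply Lemma \ref{lem:order} to each chain. Since $\sum_{P''}\omega(P,P'')\,\omega(P'',P')\lesssim\omega(P,P')$, we obtain on $2Q$
$$
|A^\kappa h|\le\sum_P\Phi_P\|h\|_{L^1(P)},\qquad\|\Phi_P\|_{L^{q_0}(2Q)}\lesssim\omega(Q,P),
$$
with $\Phi_P$ independent of $h$. Finally, $\|h\|_{L^1(P)}\lesssim(1+\dist(Q,P))^{\rho+n}\|h\|_\rho$. So \eqref{eq:order} holds with $\Phi=C\chi_{2Q}\sum_P(1+\dist(Q,P))^{\rho+n}\Phi_P$.

Let $1<q\le q_0$ and $a\in D_q$, and assume \eqref{eq:H}. Set $S=\sum_{k\ge0}2^{-k\rho}a(2^kQ)$, which we may assume to be finite. By \eqref{eq:tail} and \eqref{eq:D0}, $\|B_Rf\|_\rho\lesssim S$ for all $R\in\D(Q)$. Consider
$$
u=(I-A^\kappa)f=B_Qf+\sum_{i=1}^{\kappa-1}A^iB_Qf.
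$$
Then $\|u\|_\rho\lesssim S$, and \eqref{eq:c1} gives $\av{u-B_Qf}{q_0,2Q}\lesssim S$. It thus suffices to estimate $u$. For $R\in\D(Q)\setminus\{Q\}$, commutativity gives
$$
u=A_Ru+\big(B_Rf-A^\kappa B_Rf\big).
$$
Let $H_R$ and $G_R$ be the absolute values of the two summands, and let $g=u\chi_{2Q}$. By Lemma \ref{lem:geo} and \eqref{eq:order},
$$
\av{H_R}{q_0,2R}\lesssim m(R)+S,\qquad\av{G_R}{1,2R}\lesssim\inf_Ra^*_Q+S\inf_RM_1\Phi.
$$
Apply Lemma \ref{lem:key} with $w\equiv1$ and $G=C(a^*_Q+S\,M_1\Phi+S)$. By \eqref{eq:vitali} and the boundedness of $M_1$ on $L^{q_0}$, we conclude that $\|u\|_{L^{q,\infty},Q}\lesssim S$.\qed

\subsection{Proof of Theorem \ref{thm:d}, part (ii)}
We take $\F=L^{p_0}_{\rm loc}$. For $k\in\mathbb Z$, let $\D_k$ be the standard dyadic cubes of sidelength $2^{-k}$, and let $E_k$ be the operator of averaging over them. For $i\ge1$ let $r_i(x)=(-1)^{\lfloor2^ix_1\rfloor}$. On a cube of $\D_k$ with normalized measure, the $r_i$ with $i>k$ are independent random signs and the others are constant.

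\emph{Step 1: the operators.} Split the positive integers into consecutive blocks $I_1,I_2,\dots$ with $\#I_\nu=2^{\nu^2}$. Put $d_1=0$. For $j\in I_\nu$ put $d_{j+1}=d_j+\nu^2+2$ and
\begin{gather*}
F_j=\{r_{d_j+1}=\dots=r_{d_j+\nu^2}=1\},\qquad \xi_j=2^\nu\,r_{d_{j+1}-1}\,\chi_{F_j},\\
e_j=r_{d_{j+1}},\qquad v_j=(1+\xi_j)\,e_j.
\end{gather*}
Define
$$
A^{(k)}=E_k+\sum_{j:\,d_j\ge k}T_{k,j},\qquad T_{k,j}h=v_j\,E_k(he_j).
$$
Set $A_Q=A^{(k)}$ when $2^{-k}\le\ell(Q)<2^{1-k}$.

\emph{Step 2: conditions \textup{(b)} and \textup{(c)}.} Let $R\in\D_k$, $1<p<\infty$ and $2\le s<\infty$, and consider only indices with $d_j\ge k$. On $R$, the $e_j$ are independent signs, and they are independent of the family $(\xi_j)$. Moreover
$$
\av{\xi_j}{s,R}\le\sup_\nu2^{\nu-\nu^2/s}<\infty.
$$
Khintchine's and Minkowski's inequalities therefore give $\av{\sum_jc_jv_j}{s,R}\lesssim\|c\|_{\ell^2}$. If $c_j$ is the average of $he_j$ on $R$, Khintchine's inequality in $L^{p'}$ and duality give $\|c\|_{\ell^2}\lesssim\av{h}{p,R}$. Hence the series defining $A^{(k)}h$ converges in $L^s(R)$, and
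$$
\av{A^{(k)}h}{s,R}\le C_{p,s}\av{h}{p,R},\qquad R\in\D_k.
$$
This proves (b) and the first estimate in (c). The left-hand side of the second estimate in (c) vanishes, because a cube of $\D_k$ that meets $2^jQ$ lies in $2^{j+1}Q$.

\emph{Step 3: commutativity.} Averaging first in the last sign that occurs, we find that
\begin{itemize}
\item $E_le_j=e_j$ and $E_lv_j=v_j$ if $l\ge d_{j+1}$, and both vanish otherwise;
\item $E_l(v_je_{j'})=\delta_{jj'}$ if $\max(d_j,d_{j'})\ge l$.
\end{itemize}
Let $k\le l$, $d_j\ge k$ and $d_{j'}\ge l$. The identities above give
$$
E_kT_{l,j'}=T_{l,j'}E_k=0,\qquad T_{k,j}T_{l,j'}=T_{l,j'}T_{k,j}=\delta_{jj'}T_{k,j}.
$$
They also show that $E_lT_{k,j}$ and $T_{k,j}E_l$ both equal $T_{k,j}$ if $l\ge d_{j+1}$, and both vanish otherwise. Consequently
$$
A^{(k)}A^{(l)}=A^{(l)}A^{(k)}=E_k+\sum_{j:\ d_j\ge k,\ l\notin(d_j,d_{j+1})}T_{k,j}.
$$

\emph{Step 4: the functions.} Let $\nu\ge\max(2,p_0)$. Choose $I\subset I_\nu$ with $\#I=\lceil2^{\nu^2-\nu p_0}\rceil$, and let $f_\nu=\sum_{j\in I}e_j$. Put $\beta=2^{-\nu^2}\#I$, so that
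$$
2^{-\nu p_0}\le\beta\le2^{1-\nu p_0}\le1/2.
$$
By Step 3, $A^{(k)}e_j$ equals $v_j$ if $k\le d_j$, equals $0$ if $d_j<k<d_{j+1}$, and equals $e_j$ if $k\ge d_{j+1}$. For a given $k$, the middle case occurs for at most one $j$. Thus
$$
|f_\nu-A^{(k)}f_\nu|\le1+2^\nu Z_k,\qquad Z_k:=\sum_{j\in I,\ d_j\ge k}\chi_{F_j}.
$$
On $R\in\D_k$, the function $Z_k$ is a binomial random variable with mean at most $\beta$. The probability that $Z_k\ge i$ is therefore at most $\beta^i/i!$, and so $\av{Z_k}{p_0,R}^{p_0}\lesssim\beta$. It follows that $\av{f_\nu-A^{(k)}f_\nu}{p_0,R}\le C$ for all $k$, all $R\in\D_k$ and all $\nu$. Covering $2^jQ$ by such cubes, we obtain \eqref{eq:H} with a constant functional independent of $\nu$.

On the other hand, for $Q_0=[0,1)^n$ we have $B_{Q_0}f_\nu=-\sum_{j\in I}\xi_je_j$. This function has modulus $2^\nu$ on $\{x\in Q_0:Z_0=1\}$, a set of measure at least $\beta(1-\beta)\ge2^{-\nu p_0-1}$. Hence, for $q>p_0$,
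$$
\|B_{Q_0}f_\nu\|_{L^{q,\infty},Q_0}\ge\tfrac12\,2^{\nu(1-p_0/q)}\longrightarrow\infty.
$$
This completes the proof.\qed

\begin{remark}\label{rem:examples}
Two simpler examples complete the picture. Let $F=\{r_1=\dots=r_i=1\}$, where $i$ is large.

(1) Let $e=r_{i+2}$ and $\xi=2^{i/q_0}r_{i+1}\chi_F$. Put $A^{(k)}h=E_kh+(1+\xi)\,e\,E_k(he)$ for $k\le0$, and $A^{(k)}=E_k$ for $k>0$. These operators commute, as in Step 3. They satisfy (b) and (c) with $p_0=1$, uniformly in $i$. The function $f=e$ satisfies \eqref{eq:H} with a constant independent of $i$, while $\|B_{Q_0}f\|_{L^{q,\infty},Q_0}=2^{i(1/q_0-1/q)}$. So for $q>q_0$ the constant in Theorem \ref{thm:d}(i) cannot be bounded in terms of the constants in (b) and (c).

(2) Put $A^{(0)}=(1+\chi_F)E_0$, and $A^{(k)}=E_k$ for $k\ne0$. These operators are local and send averages to bounded functions, so (b), (c) and (d) hold with $q_0=\infty$, uniformly in $i$. The constant function $f=2^{i/p_0}$ satisfies \eqref{eq:H} uniformly in $i$, while $\|B_{Q_0}f\|_{L^{q,\infty},Q_0}=2^{i(1/p_0-1/q)}$. So Theorem \ref{thm:main} fails without (a), for every $q>p_0$.
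\end{remark}

\subsection{Proofs related to the applications}

\begin{proof}[Proof of Corollary \ref{cor:ell}]
By (E1) and (E2), $\B\in O(p_0,q_0)$ with rapid decay for all $q_0<p_+$ close to $p_+$. So $\B$ self-improves at every $q<p_+$, by Theorem \ref{thm:main}.

Conversely, suppose that $\B$ self-improves at $q$. By (E2), Proposition \ref{prop:open} applies to $V_t=e^{-t^2L}$. It gives an $L^{p_0}\to L^s$ bound with $s>q$ and the natural power of $t$. Combining it with the $L^{p_0}-L^{p_0}$ off-diagonal estimates through H\"older's inequality, we obtain $L^{p_0}-L^{s_1}$ off-diagonal estimates for $q<s_1<s$. By (E1), $e^{-tL}$ is uniformly bounded on $L^{s_1}$. Hence $q<s_1\le p_+$.

Suppose now that $p_+<\infty$ and that $e^{-tL}$ satisfies $L^2-L^{p_+}$ off-diagonal estimates. By composition, so does $(tL)^ke^{-tL}=e^{-tL/2}(tL)^ke^{-tL/2}$. Then $\B\in O(2,p_+)$ by (E2). Theorem \ref{thm:main} shows that $\B$ self-improves at $p_+$, which contradicts the first part. The statement for $p_-$ follows by duality, applying this to $L^*$.
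\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sob}]
By \cite[Lemma 4.10]{BM}, which applies because $p_0\le s<n$ and $(\eta_j)$ is positive and non-increasing, the hypothesis implies \eqref{eq:H} with $Ca$ in place of $a$. Let $b(P)=\ell(P)\av{h}{s,P}$. Since $b(P)^{s^*}|P|=(\int_P|h|^s)^{s^*/s}$, we have $b\in D_{s^*}$.

Let $x\in R\in\D(Q)$, $\ell(R)=2^{-i}\ell(Q)$ and $1\le k\le i$. In the sum defining $a(2^kR)$, the terms with $j+k\le i$ add up to at most $Cb^*_Q(x)$. For the other terms put $l=j+k-i$, so that $1\le l\le j$. Then $\eta_jb(2^{j+k}R)\lesssim\eta_lb(2^{l+1}Q)$, and these terms add up to at most $Ca(2Q)$. Hence $\M^\#_Qf\lesssim b^*_Q+a(2Q)$. By \eqref{eq:vitali},
$$
\|\M^\#_Qf\|_{L^{s^*,\infty},Q}\lesssim a(2Q).
$$
The functional $a$ satisfies \eqref{eq:D0} with $\bar a=a$, term by term. So \eqref{eq:tail} gives $\T_Qf\lesssim\sum_{k\ge1}\alpha_{k-1}a(2^{k+2}Q)$, with $\alpha_k=Ce^{-c4^k}$. It remains to apply Theorem \ref{thm:sharp} with $q=s^*$ and with $q_0\in(s^*,p_+)$ close to $p_+$.
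\end{proof}

\end{document}
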